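\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem*{que}{Question}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\n}{\mathbf n}
\newcommand{\KK}{\mathcal K}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Integers whose neighbours have few prime factors]{On the Distribution of Integers Whose Neighbours Have Few Prime Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lau proved that, for a large constant $C$, infinitely many $n$ satisfy $\Omega(n+k)\le C\log k$ for every $k\ge2$. We show that the number of such $n\le x$ is $x\exp(-(\log x)^{1/C+O(1/C^2)})$. When the inequality is imposed only for $k\ge k_0(C)$, we obtain upper and lower bounds of this shape for every $C>e$, in all intervals as short as $(1+\e)x^{1/(C\log2)}$. This length is best possible, including the constant $1$. We also show that $n$ can be taken prime, with shifts of both signs. Finally we treat all bounds growing faster than $\log k$. For example, for large $C$ the Erd\H os--Straus condition $\Omega(n+k)\le Ck$ holds for $x\exp(-(\frac1{4C}+o(1))(\log\log x)^2)$ integers $n\le x$.
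\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns how often an integer is followed by a string of integers which all have few prime factors. Let $\Omega(n)$ and $\omega(n)$ count the prime factors of $n$ with and without multiplicity, and let $\tau(n)$ count its divisors. For $f:\mathbb N\to\mathbb R$ put
\[
N_f(x):=\#\{n\le x:\ \Omega(n+k)\le f(k)\text{ for all }k\ge1\}.
\]

\begin{que}
How large is $N_f(x)$, and where do the integers that it counts lie?
\end{que}

Erd\H os and Straus conjectured that $N_f(x)\to\infty$ when $f(k)=Ck$ and $C$ is large (\cite{Er74}, \cite[\#248]{Bl}). Tao and Ter\"av\"ainen \cite[Theorem 1.1]{TT} proved this. Lau \cite[Theorem 1.1]{Lau} then showed that, for an unspecified constant $C$, infinitely many $n$ satisfy
\begin{equation}\label{eq:lau}
\Omega(n+k)\le C\log k\qquad\text{for all }k\ge2 .
\end{equation}
For a fixed admissible tuple of shifts, bounds of logarithmic size appear in work of Heath-Brown \cite{HB}. Two further conjectures of Erd\H os (\cite{Er74,Er79}, \cite[\#826, \#679]{Bl}) suggest that the true constant for large $k$ is $1/\log 2$.

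The integers $n\in[x,2x]$ found in \cite{Lau} are all multiples of one number of size $x^{0.6+o(1)}$. That construction therefore supplies at most $x^{0.4+o(1)}$ of them. They are far apart, and none is prime. We strengthen Lau's theorem in each of these respects. For $C>e$ and an integer $k_0\ge2$, define
\[
\mathcal N=\mathcal N(C,k_0):=\{n\in\mathbb N:\ \Omega(n+k)\le C\log k\text{ for all }k\ge k_0\}
\]
and
\[
\theta_-:=1-e^{-1/C},\qquad
\theta_+:=\frac{e^{1/C}-1}{e^{1/C}-e/C},\qquad
\sigma:=\frac1{C\log2}.
\]
Then $0<\theta_-<\theta_+<1$, and $\theta_\pm=1/C+O(1/C^2)$.

\begin{thm}\label{thm:count}
Let $C>e$, and let $k_0$ be sufficiently large in terms of $C$. If $C$ exceeds a certain absolute constant, then $k_0=2$ is allowed. As $x\to\infty$,
\[
x\exp\bigl(-(\log x)^{\theta_++o(1)}\bigr)\le|\mathcal N\cap[1,x]|\le x\exp\bigl(-(\log x)^{\theta_-+o(1)}\bigr).
\]
\end{thm}

\begin{cor}
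If $C$ is large, and $x$ is large in terms of $C$, then the number of $n\le x$ satisfying \eqref{eq:lau} is $x\exp\bigl(-(\log x)^{1/C+O(1/C^2)}\bigr)$.
\end{cor}

The same bounds hold in short intervals, and here we find the exact range.

\begin{thm}\label{thm:gaps}
Let $C>e$, let $k_0$ be sufficiently large in terms of $C$, and let $0<\e<1$. For all large $x$ and all $(1+\e)x^\sigma\le H\le x$,
\[
H\exp\bigl(-(\log x)^{\theta_++\e}\bigr)\le|\mathcal N\cap(x,x+H]|\le H\exp\bigl(-(\log x)^{\theta_--\e}\bigr).
\]
The factor $1+\e$ cannot be replaced by $1-\e$. Indeed, the elements $n_1<n_2<\cdots$ of $\mathcal N$ satisfy
\[
\limsup_{i\to\infty}\frac{n_{i+1}-n_i}{n_i^{\sigma}}=1 .
\]
\end{thm}

Next, the centre of the string may be a prime, and both sides can be controlled at once.

\begin{thm}\label{thm:primes}
There is an absolute constant $B$ such that infinitely many primes $p$ satisfy
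\[
\Omega(p+k)\le e\log|k|+22\log\log(3|k|)+B
\]
for every nonzero integer $k>-p$.
\end{thm}

Taking $n=p-1$, we obtain \eqref{eq:lau} and its analogue for $n-k$ \cite[Theorem 1.3]{Lau} for the same $n$, together with the best possible value $\Omega(n+1)=1$ at the shift omitted from \eqref{eq:lau}.

The long gaps in Theorem \ref{thm:gaps} are caused by powers of $2$, which have few divisors. For $\tau$ the intervals can be shorter. The following strengthens \cite[Corollary 1.2]{Lau}.

\begin{thm}\label{thm:tau}
Let $0<\alpha<1$. For all large $x$ there is an integer $n\in(x,x+x^\alpha]$ such that $\tau(n+k)\ll_\alpha|k|^{1.89}$ for every nonzero integer $k>-n$.
\end{thm}

When $f$ grows faster than $\log k$, our upper and lower bounds agree in the following sense. For $t>0$ and $v\ge0$ put
\[
\psi(t,v):=\begin{cases}t-v-v\log(t/v),&v<t,\\0,&v\ge t,\end{cases}
\qquad \Psi_f(t):=\sum_{k\ge1}\psi(t,f(k)),
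\]
where $\psi(t,0)=t$.

\begin{thm}\label{thm:fast}
There is an absolute constant $C_0$ with the following property. Suppose that $f(k)\ge C_0\log(2k)$ for all $k\ge1$, and that $f(k)/\log k\to\infty$. Then, for $0<\e<1$ and all large $x$,
\[
\Psi_f\bigl((1-\e)\log\log x\bigr)\le\log\frac{x}{N_f(x)}\le\Psi_f\bigl((1+\e)\log\log x\bigr).
\]
For $f(k)=Ck$ with $C\ge C_0$, we have more precisely
\[
N_f(x)=x\exp\Bigl(-\frac{(\log\log x)^2}{4C}+O_C(\log\log x\,\log\log\log x)\Bigr).
\]
\end{thm}

We prove all the upper bounds with $\omega$ in place of $\Omega$. Since $2^\omega\le\tau\le2^\Omega$, the counting estimates above also hold with $\omega$ or $\log\tau/\log2$ in place of $\Omega$.

All these results are unconditional. We do not determine the exact exponent in Theorem \ref{thm:count}, and we do not reach any constant below $e$, so the two conjectures of Erd\H os are not settled here. Section \ref{sec:conj} describes what we expect to be true.

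\section{Outline}
From \cite{TT} and \cite{Lau} we take the plan of choosing $n$ at random, sifting $n+k$ up to a height which decreases with $k$, and finishing with a union bound over $k$. To count solutions we must restrict $n$ far less than in those papers. We fix $n$ only modulo a power of $2$ of size $(\log x)^{O(1)}$, and we sift only a few of the shifts.

Let $u$ be a parameter and $z=x^{1/u}$. The number of prime factors of $n+k$ above $z$ resembles a Poisson variable of mean $\log u$, which exceeds $e\log u$ with probability about $1/u$. When $f(k)<e\log u$, we sift $n+k$ up to $x^{1/u_k}$, where $u_k$ is roughly $e^{f(k)/e}$. The chance that this shift fails, and its share of the level of distribution, are then both about $1/u_k$. This is summable once $f(k)$ is a little larger than $e\log k$.

For the other shifts we ask only that $n+k$ have at most about $f(k)-e\log u$ prime factors up to $z$. There are far more than $u$ such conditions, so the joint distribution of all these shifts is out of reach. The key point (Lemma \ref{lem:middle}) is that the level of distribution needed to impose the conditions depends on the \emph{expected number that are violated}. We can impose them all if this number is a little less than $u$. For $f(k)=C\log k$ it is about
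\[
u^{e/C}\Bigl(\frac{\log x}{u}\Bigr)^{e^{1/C}-1},
\]
which equals $u$ when $u=(\log x)^{\theta_+}$. For the upper bound we ignore the primes above $z$. This removes the factor $u^{e/C}$ and leads to $\theta_-$.

Several of the tools are classical. Different ranges of primes are combined as in the Brun--Hooley sieve \cite{Ho,FH}. Lemma \ref{lem:middle} joins a form of Kubilius's model \cite{Ku} to truncated inclusion--exclusion over the shifts, which is the device used for product events in \cite{EGLNV}. The high moments of \cite{Lau} are replaced by an exponential moment, estimated by the factorization argument of Erd\H os \cite{Er52} and Shiu \cite{Sh}. The only distributional input is that nonnegative functions of small level have the expected mean up to a factor $2$. This holds for short intervals and, by a theorem of Gallagher \cite{Ga}, for the primes.

\section{Notation}
Throughout, $x$ is large, $L:=\log\log x$, and $p$ is a prime. The symbols $O$, $o$ and $\ll$ have their usual meanings, and $\nu_2$ is the $2$-adic valuation. We write $Z_t$ for a Poisson variable of mean $t$. For $v\ge0$ and $s\ge1$, Chernoff's bound gives
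\begin{equation}\label{eq:chernoff}
\PP(Z_t>v)\le s^{-v}e^{(s-1)t},\qquad \PP(Z_t\le v)\le e^{-\psi(t,v)}.
\end{equation}
For $t\ge2$ and integers $g\ge0$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
-\log\PP(Z_t\le g)\le\psi(t,g)+O(\log t).
\end{equation}

A function on $\mathbb Z$ has \emph{level} $Q$ if it is a linear combination of indicator functions of residue classes with moduli at most $Q$. Levels multiply when functions are multiplied. For periodic $F$, let $\av F_0$ be its mean over all residue classes modulo a period, and $\av F_1$ its mean over the reduced classes. Neither depends on the period chosen, and both are multiplicative on functions with coprime periods. For a periodic set we write $\av{\mathcal E}_\iota:=\av{1_{\mathcal E}}_\iota$.

A random positive integer $\n$ is \emph{$Q$-regular} if there is $\iota\in\{0,1\}$ such that
\[
\tfrac12\av F_\iota\le\EE F(\n)\le2\av F_\iota\qquad\text{for every }F\ge0\text{ of level }Q .
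\]
Once $\n$ is given, we fix such an $\iota$ and drop the subscript.

\section{Reducing the Theorems to Propositions \ref{prop:upper} and \ref{prop:sieve}}
We first record the two sources of regular random integers.

\begin{lem}\label{lem:regular}
\textup{(a)} Let $Q\ge1$. A uniformly random element of a set of at least $2Q$ consecutive positive integers is $Q$-regular.

\textup{(b)} There is an absolute $\eta>0$ such that, for some arbitrarily large values of $x$, a prime $p\in(x,2x]$ chosen with probability proportional to $\log p$ is $x^\eta$-regular.
\end{lem}

\begin{proof}
(a) Let the set have $H$ elements, and cover it by an interval of length $H$ with half-integer endpoints. Selberg's majorant and minorant $\phi^\pm$ of this interval have integrals $H\pm Q$, and their Fourier transforms vanish outside $(-1/Q,1/Q)$; see \cite{Va}. Poisson summation in each residue class gives $\sum_n\phi^\pm(n)F(n)=(H\pm Q)\av F_0$ for $F$ of level $Q$. For $F\ge0$ the claim follows.

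(b) Gallagher's theorem, in the form \cite[Lemma 4.3]{MV}, gives absolute $c_1,c_2>0$ such that, for $\exp(\sqrt{\log 2x})\le Q\le x^{c_1}$,
\begin{equation}\label{eq:gallagher}
\sum_{1<q\le Q}\ \sum_{\substack{\chi\bmod q\\ \text{primitive}}}\Bigl|\sum_{x<p\le2x}\chi(p)\log p\Bigr|\ll x\exp\Bigl(-c_2\frac{\log x}{\log Q}\Bigr)+x^{\beta(Q)}.
\end{equation}
Here $\beta(Q)$ is the largest zero in $[1/2,1)$ of a Dirichlet $L$-function of a real primitive character of conductor at most $Q$, or $1/2$ if there is none. By the Landau--Page theorem, at most one of these zeros exceeds $1-2c_3/\log Q$, for an absolute $c_3>0$.

We choose the scale as in \cite{Ma}. If $Q$ is large and $\beta(Q)>1-c_3/\log Q$, increase $Q$ until this zero equals $1-c_3/\log Q$. By Landau--Page it is then still the largest. So $\beta(Q)\le1-c_3/\log Q$ for arbitrarily large $Q$. For such $Q$ and $x=Q^{1/\eta}$, with $\eta$ a small constant, the left side of \eqref{eq:gallagher} is at most $x/4$.

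Let $F\ge0$ have level $Q$. On integers with no prime factor up to $Q$ we have $F=\sum_\chi\av{F\bar\chi}_1\chi$, summed over primitive characters of conductor at most $Q$. Every coefficient has modulus at most $\av F_1$. Hence
\[
\Bigl|\sum_{x<p\le2x}\bigl(F(p)-\av F_1\bigr)\log p\Bigr|\le\frac x4\av F_1,
\]
and the prime number theorem finishes the proof.
\end{proof}

We now set up the parameters. Fix $0<\eta\le1$, put $c:=\eta/160$, and fix $B$ sufficiently large in terms of $\eta$. Let $\KK\subseteq\mathbb Z\setminus\{0\}$ be a set of \emph{shifts}, and let $f:\KK\to\mathbb R$ satisfy
\begin{equation}\label{eq:f0}
f(k)\ge f_0(k):=e\log|k|+22\log\log(3|k|)+B .
\end{equation}
Define
\[
v_k:=\nu_2(3k+1),\qquad u_k:=\exp\Bigl(\frac{f(k)-v_k}{e}\Bigr).
\]
Since $3k+1\ne0$, only $O(X/2^j)$ integers $|k|\le X$ have $v_k\ge j$. Thus
\begin{equation}\label{eq:vk}
\sum_{|k|\le X}(3/2)^{v_k}\ll X\qquad(X\ge1).
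\end{equation}
Also $e^{v_k/e}\le(4|k|)^{1/(e\log2)}\le3|k|^{0.54}$, so
\begin{equation}\label{eq:uk}
u_k\ge e^{(B-v_k)/e}|k|(\log3|k|)^8\ge\tfrac13e^{B/e}|k|^{0.46}.
\end{equation}
The function $(\log U)^6/U$ decreases for $U\ge e^6$, and $e^{1/e}<3/2$. So \eqref{eq:vk}, \eqref{eq:uk} and partial summation give
\begin{equation}\label{eq:kraft}
\delta:=\sum_{k\in\KK}\frac{(\log u_k)^6}{u_k}\ll B^6e^{-B/e}\sum_{k\ne0}\frac{(3/2)^{v_k}}{|k|(\log3|k|)^2}\ll B^6e^{-B/e}.
\end{equation}
In particular $\delta\le1$. Treating $u_k\le U$ and $u_k>U$ separately, we deduce that
\begin{equation}\label{eq:kraft2}
\sum_{k\in\KK}\min(1,U/u_k)\le\frac U{(\log U)^6}\qquad(U\ge e^6).
\end{equation}

For a parameter $u$ with
\begin{equation}\label{eq:urange}
L^4\le u\le(\log x)/L^2,
\end{equation}
put
\[
K:=\lfloor(\log x)^6\rfloor,\quad y:=K^3,\quad z:=x^{1/u},\quad
g(k):=\max\bigl(0,\lfloor e\log(u_k/u)\rfloor\bigr).
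\]
Note that $z\ge\exp(L^2)>y$. Call a shift $k$ \emph{near} if $u_k<u$, and let $N_0$ be the number of near shifts. A near shift has $g(k)=0$ and, by \eqref{eq:uk}, $|k|\le(\log x)^3$. Call $u$ \emph{admissible} if it satisfies \eqref{eq:urange} and, for some $s\in[1,e]$,
\begin{equation}\label{eq:adm}
\Sigma:=\Bigl(\frac{\log x}u\Bigr)^{s-1}\sum_{k\in\KK,\ |k|\le K}s^{-g(k)}\le\frac u{L^4}.
\end{equation}
In that case $N_0\le u/L^4$. Finally, call a positive integer $m$ \emph{heavy} if $\Omega(m)>c\log x$.

The theorems will follow from one lower bound and one upper bound.

\begin{prop}\label{prop:lower}
Let $x$ be large, let $\n\in(x,2x]$ be $x^\eta$-regular, and let $u$ be admissible. There is a number $M\le u$ with
\begin{equation}\label{eq:M}
M\le-\sum_{k\in\KK,\ |k|\le K}\log\PP(Z_L\le g(k))+O(L+N_0\log u)
\end{equation}
such that the following holds with probability at least $e^{-M}$: for every $k\in\KK$ with $\n+k\ge1$, either $\Omega(\n+k)\le f(k)$ or $\n+k$ is heavy. The implied constant is absolute.
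\end{prop}

\begin{prop}\label{prop:upper}
Let $x$ be large, let $\n$ be $x^\eta$-regular, and let $u$ satisfy \eqref{eq:urange}. There is $t$ with $L-\log u-O(\log L)\le t\le L-\log u$ for which the following holds. If $\KK_0\subseteq\{1,\dots,K\}$, and $g_k\ge0$ are integers with $\sum_{k\in\KK_0}\PP(Z_t>g_k)\le u/L^3$, then
\[
\PP\bigl(\omega(\n+k)\le g_k\text{ for all }k\in\KK_0\bigr)\ll\prod_{k\in\KK_0}\PP(Z_t\le g_k)+e^{-u/L^2}.
\]
\end{prop}

To apply Proposition \ref{prop:lower} we need admissible values of $u$, and we must dispose of the heavy integers.

\begin{lem}\label{lem:adm}
For large $x$, the value $u=(\log x)/L^2$ is admissible. If $f(k)\ge C\log|k|-O(1)$ with $C>e$, and $\theta_+(C)<\theta<1$, then so is $u=(\log x)^\theta$.
\end{lem}

\begin{proof}
We have $s^{-g(k)}\le s\min(1,u/u_k)^{e\log s}$. For the first claim take $s=e^{1/e}$. Then \eqref{eq:kraft2} gives $\Sigma\ll L^{2(s-1)}u/L^6\le u/L^5$.

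For the second take $s=e^{1/C}$. Then $s^{-g(k)}\ll u^{e/C}(3/2)^{v_k}/|k|$, so \eqref{eq:vk} gives
\[
\Sigma\ll L(\log x)^{(s-1)(1-\theta)+e\theta/C}.
\]
The exponent is less than $\theta$ exactly when $\theta>\theta_+$.
\end{proof}

\begin{lem}\label{lem:heavy}
Uniformly for $j\ge0$ and intervals $I\subseteq[1,3x]$ of length $H$,
\[
\#\{m\in I:\Omega(m)\ge j\}\le x^{o(1)}(H2^{-j}+1).
\]
\end{lem}

\begin{proof}
Let $m_0$ be the largest divisor of $m$ composed of primes up to $L$. There are at most $(2\log x)^L=x^{o(1)}$ possibilities for $m_0$. Since $\Omega(m/m_0)\le\log(3x)/\log L$, the condition $\Omega(m)\ge j$ forces $m_0\ge2^jx^{-o(1)}$. Each $m_0$ has at most $H/m_0+1$ multiples in $I$.
\end{proof}

Say that $m$ \emph{spoils} $n\in(x,2x]$ if $m$ is heavy, $m-n\in\KK$ and $\Omega(m)>f(m-n)$. An unspoiled $n$ in the event of Proposition \ref{prop:lower} has $\Omega(n+k)\le f(k)$ for all $k\in\KK$ with $k>-n$.

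Suppose that $f(k)\ge C\log|k|$, where $C\ge e$. If $m$ spoils $n$, then
\begin{equation}\label{eq:shadow}
0<|m-n|<e^{\Omega(m)/C}\le m^{1/(C\log2)}\le m^{0.54},
\end{equation}
and so $m\le3x$. Since $\log2-1/C>1/4$, summing Lemma \ref{lem:heavy} over $j$ gives
\begin{equation}\label{eq:spoil}
\sum_{\substack{m\in I\\ c\log x<\Omega(m)\le J}}e^{\Omega(m)/C}\le x^{o(1)}\bigl(Hx^{-c/4}+e^{J/C}\bigr).
\end{equation}
We may always take $C=e$, $I=[1,3x]$ and $J=\log(3x)/\log2$. This shows that
\begin{equation}\label{eq:spoilall}
\text{at most $x^{1-c/5}$ integers in $(x,2x]$ are spoiled.}
\end{equation}
By contrast, $e^{-M}\ge e^{-u}=x^{-o(1)}$.

\begin{proof}[Proof of Theorem \ref{thm:count} using Propositions \ref{prop:lower} and \ref{prop:upper}]
Take $\eta=1/2$, $\KK=\mathbb N$ and
\begin{equation}\label{eq:ourf}
f(k):=C\log(k+k_0-1)\ge\frac{C+e}2\log k+\frac{C-e}2\log k_0 .
\end{equation}
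Then \eqref{eq:f0} holds if $k_0$ is large in terms of $C$ and $B$. It also holds for all $k_0\ge2$ if $C$ is large in terms of $B$.

Let $\theta_+<\theta<1$ and $u=(\log x)^\theta$, and let $\n$ be uniform on the integers of $(x,2x]$. By Lemma \ref{lem:adm}, Proposition \ref{prop:lower} and \eqref{eq:spoilall}, at least $xe^{-u}/2$ integers $n\in(x,2x]$ satisfy $\Omega(n+k)\le f(k)$ for all $k\ge1$. For each of them $n-k_0+1\in\mathcal N$. Replacing $x$ by $x/2$ and letting $\theta\to\theta_+$ gives the lower bound.

For the upper bound let $\n$ be uniform on the integers of $[1,x]$. Let $0<\theta<\theta_-$ and $u=(\log x)^\theta$, and take $t=(1-\theta+o(1))L$ from Proposition \ref{prop:upper}. Put $s=e^{1/C}$ and $G=\lfloor st\rfloor$. By Stirling's formula,
\[
\varpi:=\PP(Z_t>G)\ge\exp\bigl(-t(s\log s-s+1)-O(\log t)\bigr).
\]
Every $n\in\mathcal N$ has $\omega(n+k)\le G$ for $k_0\le k\le e^{G/C}$. These shifts are at most $K$, and there are $\gg e^{ts\log s}$ of them. Their number multiplied by $\varpi$ is therefore at least $(\log x)^{(s-1)(1-\theta)+o(1)}$, which exceeds $u$ because $\theta<1-1/s$. So we can let $\KK_0$ consist of $\lfloor u/(\varpi L^3)\rfloor$ of them. Proposition \ref{prop:upper} gives
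\[
\PP(\n\in\mathcal N)\ll(1-\varpi)^{|\KK_0|}+e^{-u/L^2}\ll e^{-u/L^3}.
\]
Now let $\theta\to\theta_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
Take $\eta=\sigma/2$. The upper bound follows exactly as above, with $\n$ uniform on $(x,x+H]$.

For the lower bound take $\KK=\mathbb N$, $f$ as in \eqref{eq:ourf}, and $u=(\log x)^\theta$ with $\theta_+<\theta<\min(1,\theta_++\e)$. Translation by $k_0-1$ changes the count by $O(1)$, so it is enough to count the $n$ with $\Omega(n+k)\le f(k)$ for all $k\ge1$.

First let $H=(1+\e)x^\sigma$. By \eqref{eq:shadow}, only integers in $I:=(x,x+4x^\sigma]$ can spoil an element of $(x,x+H]$. Put $J=0.9\log x/\log2$. We have
\[
\Omega(m)\le\nu_2(m)+\frac{\log m-\nu_2(m)\log2}{\log3},
\]
so any $m\in I$ with $\Omega(m)>J$ has $2^{\nu_2(m)}>x^{0.7}$. Since $\sigma<0.54$, there is at most one such $m$. It can spoil only integers in $(m-m^\sigma,m)$, an interval of length $(1+o(1))x^\sigma$. Hence $(x,x+H]$ contains an interval $I'$ of length $\e x^\sigma/3$ in which no integer is spoiled by an $m$ with $\Omega(m)>J$.

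By \eqref{eq:spoil}, at most $x^{o(1)}(x^{\sigma-c/4}+x^{0.9\sigma})$ integers in $I'$ are spoiled. Proposition \ref{prop:lower}, with $\n$ uniform on $I'$, therefore yields $\gg_\e x^\sigma e^{-u}$ suitable $n$. For larger $H$, the interval $(x,x+H]$ contains $\gg H/x^\sigma$ disjoint intervals of the form $(x',x'+(1+\e)x'^\sigma]$, and the lower bound follows.

In particular the $\limsup$ is at most $1$. Conversely, if $k_0\le k<2^{j\sigma}$ then $\Omega(2^j)=j>C\log k$, so $2^j-k\notin\mathcal N$. This gives a gap of length at least $2^{j\sigma}-k_0$ starting below $2^j$, so the $\limsup$ is at least $1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:primes} and \ref{thm:tau}]
Take $\KK=\mathbb Z\setminus\{0\}$, $f=f_0$ and $u=(\log x)/L^2$.

For Theorem \ref{thm:primes}, take $\eta$, $x$ and the random prime $\n$ from Lemma \ref{lem:regular}(b). Each value of $\n$ has probability $O((\log x)/x)$. By \eqref{eq:spoilall}, $\n$ is spoiled with probability $o(e^{-u})$. So the event in Proposition \ref{prop:lower} contains an unspoiled prime.

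For Theorem \ref{thm:tau}, take $\eta=\alpha/2$ and $\n$ uniform on $(x,x+x^\alpha]$. By Lemma \ref{lem:heavy}, the probability that some $\n+k$ with $|k|\le x^{c/2}$ is heavy is at most
\[
x^{c/2+o(1)}(x^{-c\log2}+x^{-\alpha})=o(e^{-u}).
\]
So some $n$ in the interval has $\tau(n+k)\le2^{f_0(k)}\ll_\alpha|k|^{1.89}$ for $0<|k|\le x^{c/2}$, since $e\log2<1.89$. For larger $|k|$, the bound $\tau(m)=m^{o(1)}$ gives $\tau(n+k)\le|k|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
Take $\eta=1/2$ and $\KK=\mathbb N$, and choose $C_0\ge4$ large enough to ensure \eqref{eq:f0}.

To bound $N_f(x)$ from above, apply Proposition \ref{prop:upper} with $u=(\log x)^{\e/2}$, $\KK_0=\{k:f(k)<L\}$ and $g_k=\lfloor f(k)\rfloor$. This is allowed because the elements of $\KK_0$ are at most $(\log x)^{o(1)}$. As $\Psi_f(t)\le L|\KK_0|\le u/L^2$, \eqref{eq:chernoff} gives
\begin{equation}\label{eq:fastupper}
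N_f(x)\ll xe^{-\Psi_f(t)}.
\end{equation}
Here $t=(1-\e/2+o(1))L$. The function $\psi$ is nondecreasing in its first argument, and the term $k=1$ alone shows that $\Psi_f(t)-\Psi_f((1-\e)L)\to\infty$. This absorbs the implied constant.

To bound $N_f(x)$ from below, let $\theta>0$ be small in terms of $\e$ and put $u=(\log x)^\theta$. This is admissible by Lemma \ref{lem:adm}, since $\theta_+(C)\to0$ as $C\to\infty$. By Proposition \ref{prop:lower} and \eqref{eq:spoilall},
\begin{equation}\label{eq:fastlower}
N_f(2x)\ge xe^{-M}/2 .
\end{equation}
Since $v_k\le\theta f(k)+O(1)$, for large $x$ we have $g(k)\ge(1-\theta)f(k)-3\theta L$ for all $k$. Let $\KK_1=\{k:f(k)\le(1+\e/2)L\}$.

If $k\notin\KK_1$, then $g(k)\ge(1-4\theta)f(k)>0$, so $k$ is not near. Use \eqref{eq:chernoff} with $s=1+\e/4$, and note that $\log s>(s-1)/(1+\e/2)$. For small $\theta$ this gives $\PP(Z_L>g(k))\le e^{-\gamma_1f(k)}$ with $\gamma_1=\gamma_1(\e)>0$. The series $\sum_ke^{-\gamma_1f(k)}$ converges, so these $k$ contribute $o(1)$ to \eqref{eq:M}.

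If $k\in\KK_1$, then the identity $\partial_t\psi(t,v)=\max(0,1-v/t)$ gives
\[
\psi((1+\e)L,f(k))\ge\psi(L,f(k))+2\gamma_2L
\]
with $\gamma_2=\gamma_2(\e)>0$. By \eqref{eq:stirling}, such a $k$ contributes at most $\psi(L,g(k))+O(\theta L)$ to \eqref{eq:M}, including its share of $O(N_0\log u)$. Now $g(k)\ge f(k)-5\theta L$ and $\psi(L,v)=L\psi(1,v/L)$, and $\psi(1,\cdot)$ is nonincreasing and uniformly continuous. For small $\theta$, the contribution is therefore at most $\psi(L,f(k))+\gamma_2L$. Altogether
\[
M\le\Psi_f((1+\e)L)-\gamma_2L|\KK_1|+O(L).
\]
Since $|\KK_1|\to\infty$ and $\Psi_f$ is nondecreasing, \eqref{eq:fastlower} gives the required bound at $2x$.

Finally let $f(k)=Ck$. Comparison with an integral gives $\Psi_f(t)=t^2/(4C)+O(t)$. We now take $u=L^6$ in both arguments. Then \eqref{eq:fastupper} holds with $t=L-O(\log L)$, which is the upper bound. For the lower bound, $g(k)\ge Ck-O(\log(kL))$. So $s=1+1/L$ gives $\Sigma\ll L$, and $u$ is admissible. Also $N_0\ll\log L$. The shifts $k>10L$ have $g(k)\ge k$, and contribute $o(1)$ to \eqref{eq:M} by \eqref{eq:chernoff} with $s=e$. The others have $g(k)\ge C(k-O(\log L))$, so by \eqref{eq:stirling} and $\psi(L,\cdot)\le L$ they contribute at most $\Psi_f(L)+O(L\log L)$. Now apply \eqref{eq:fastlower}.
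\end{proof}

We next reduce Proposition \ref{prop:lower} to a sieve estimate. Choose $a$ with $4K<2^a\le8K$, and let $\omega_k(n)$ be the number of primes in $(y,z]$ dividing $n+k$. Let $\mathcal S$ be the set of integers $n$ such that
\begin{enumerate}
\item[(i)] $3n\equiv1\pmod{2^a}$;
\item[(ii)] for each near $k$, the integer $n+k$ has no prime factor in $(4k^2,x^{1/u_k}]$;
\item[(iii)] $\omega_k(n)\le g(k)$ for each $k\in\KK$ with $|k|\le K$.
\end{enumerate}
For $n$ satisfying (i), the number $m_k:=(n+k)/2^{\min(v_k,a)}$ is an integer. It is odd if $v_k<a$, and in particular if $|k|\le K$. Define
\[
h(d):=\prod_{p\mid d,\ p>2}\frac p{p-1-\sqrt p}.
\]

\begin{prop}\label{prop:sieve}
Under the hypotheses of Proposition \ref{prop:lower}, the following hold.
\begin{enumerate}
\item[\textup{(A)}] $\PP(\n\in\mathcal S)\ge2e^{-M}$ for some $M\le u$ satisfying \eqref{eq:M}.
\item[\textup{(B)}] For all $k\in\KK$ and $d\le x^{\eta/2}$, the probability that $d\mid m_k$, conditional on $\n\in\mathcal S$, is at most $12h(d)/d$.
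\end{enumerate}
\end{prop}

The next lemma turns (B) into a bound for exponential moments.

\begin{lem}\label{lem:moment}
Let $\mathbf m$ be a random integer in $[1,x^2]$ with $\PP(d\mid\mathbf m)\le12h(d)/d$ for all $d\le x^{\eta/2}$. Let $\Phi$ be completely multiplicative, with $1\le\Phi(p)\le e$ for all $p$ and $\Phi(2)\le3/2$. Then
\[
\EE\,\Phi(\mathbf m)1_{\Omega(\mathbf m)\le c\log x}\ll_\eta\exp\Bigl(\sum_{p\le x}\frac{\Phi(p)-1}p\Bigr).
\]
\end{lem}

\begin{proof}
Denote the right side by $W$. For $0\le\rho\le1/20$ write $\Phi(m)m^\rho=\sum_{d\mid m}G_\rho(d)$. The function $G_\rho$ is multiplicative, with
\[
G_\rho(p^i)=(\Phi(p)p^\rho-1)(\Phi(p)p^\rho)^{i-1}\ge0 .
\]
For every $p$ we have $\Phi(p)p^{\rho-1}\le\max(1.5\cdot2^{-0.95},\,e\cdot3^{-0.95})<0.96$ and $h(p)=1+O(p^{-1/2})$. Hence
\[
\sum_{i\ge0}\frac{G_\rho(p^i)h(p^i)}{p^i}=1+\frac{\Phi(p)p^\rho-1}p+O(p^{-1.4}).
\]
Let $T_{\rho,X}(m)$ be the sum of $G_\rho(d)$ over the divisors $d\le x^{\eta/2}$ of $m$ with no prime factor above $X$. If $1\le X\le x$ and $\rho\log X\le16/\eta$, then $\sum_{p\le X}(p^\rho-1)/p\ll_\eta\rho\sum_{p\le X}(\log p)/p\ll_\eta1$. It follows that
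\begin{equation}\label{eq:T}
\EE\,T_{\rho,X}(\mathbf m)\ll_\eta W .
\end{equation}

Now let $m\le x^2$ with $\Omega(m)\le c\log x$. List its prime factors, with multiplicity, in increasing order. Let $m'$ be the longest initial product not exceeding $x^{\eta/2}$, and put $j=\Omega(m/m')$. Then $\Phi(m)\le e^j\Phi(m')$. If $j<8/\eta$, this gives $\Phi(m)\ll_\eta T_{0,x}(m)$.

Otherwise let $p$ be the least prime factor of $m/m'$. Then $p\le x^{2/j}\le x^{\eta/4}$ and $pm'>x^{\eta/2}$. So $m'>x^{\eta/4}$, and $m'$ has no prime factor above $x^{2/j}$. Put $\rho_j=8j/(\eta\log x)$, which is at most $1/20$. Then $(m')^{\rho_j}\ge e^{2j}$, so
\[
\Phi(m)\le e^{-j}\Phi(m')(m')^{\rho_j}\le e^{-j}T_{\rho_j,x^{2/j}}(m).
\]
Apply \eqref{eq:T} and sum over $8/\eta\le j\le c\log x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower} using Proposition \ref{prop:sieve}]
Condition on $\n\in\mathcal S$. Say that a shift $k>-\n$ \emph{fails} if $f(k)<\Omega(\n+k)\le c\log x$. By (A), it is enough to show that some shift fails with probability at most $1/2$. Only shifts with $|k|\le x^{1/2}$ can fail, and for these Lemma \ref{lem:moment} applies to $m_k$ by (B). Failure implies
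\[
e\log u_k<\Omega(m_k)\le c\log x .
\]
In each of three ranges we use Markov's inequality, Lemma \ref{lem:moment} and Mertens' theorem.

\emph{Near shifts.} Let $\Phi(p)=1$ if $p=2$ or $4k^2<p\le x^{1/u_k}$, and $\Phi(p)=e$ otherwise. Then $\Phi(m_k)=e^{\Omega(m_k)}$, so $k$ fails with probability
\[
\ll_\eta u_k^{-e}(u_k\log3|k|)^{e-1}\ll(\log u_k)^2/u_k ,
\]
by \eqref{eq:uk}. The total is $O_\eta(\delta)$. By \eqref{eq:kraft} this is at most $1/4$ when $B$ is large.

\emph{Other shifts with $|k|\le K$.} By (B), the probability that $p^2\mid m_k$ for some such $k$ and some $p\in(y,z]$ is $O(K/y)=o(1)$. Exclude this event. With $s$ as in \eqref{eq:adm}, let $\Phi(2)=1$, let $\Phi(p)=s$ on $(y,z]$, and let $\Phi(p)=e$ otherwise. We have $\omega_k(\n)\le g(k)\le e\log(u_k/u)$. So failure implies
\[
\Phi(m_k)=(s/e)^{\omega_k(\n)}e^{\Omega(m_k)}>(s/e)^{g(k)}u_k^e\ge s^{g(k)}u^e .
\]
This has probability $\ll_\eta s^{-g(k)}u^{-e}(Lu)^{e-1}((\log x)/u)^{s-1}$. The total is $\ll_\eta L^2\Sigma/u=o(1)$.

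\emph{Shifts with $|k|>K$.} Let $\Phi(m)=(3/2)^{\Omega(m)}$. Failure implies $\Omega(m_k)>e\log|k|-v_k$, and $e\log(3/2)>1.1$. By \eqref{eq:vk}, the total probability is
\[
\ll_\eta(\log x)^{1/2}\sum_{|k|>K}\frac{(3/2)^{v_k}}{|k|^{1.1}}\ll(\log x)^{1/2}K^{-0.1}=o(1).\qedhere
\]
\end{proof}

It remains to prove Propositions \ref{prop:upper} and \ref{prop:sieve}.

\section{Proof of Propositions \ref{prop:upper} and \ref{prop:sieve}}
\subsection{Setup}
Let $\mathcal P$ be a finite set of primes, and let $\mathcal E$ be a set of integers with period $\prod_{p\in\mathcal P}p$. An \emph{approximation} to $\mathcal E$ of level $Q$ and error $\Delta$ is a pair of functions $A,R$, of level $Q$ and with this period, such that
\[
|1_{\mathcal E}-A|\le R,\qquad\av R\le\Delta .
\]
We will use Bonferroni's inequality: for integers $X\ge0$ and $b\ge1$,
\begin{equation}\label{eq:bonf}
\Bigl|1_{X=0}-\sum_{i<b}(-1)^i\binom Xi\Bigr|\le\binom Xb .
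\end{equation}
Its first application is Brun's pure sieve.

\begin{lem}\label{lem:brun}
Let $\mathcal E$ be the set of integers avoiding $\kappa(p)\le(p-1)/2$ given residue classes modulo each $p\in\mathcal P$, where all these primes are at most $P$. Put $\lambda=\sum_{p\in\mathcal P}\kappa(p)/(p-1)$. Then $\av{\mathcal E}\ge e^{-2\lambda}$. For each positive integer $b\ge10\lambda$, the set $\mathcal E$ has an approximation of level $P^b$ and error $e^{-4b/5}\av{\mathcal E}$.
\end{lem}

\begin{proof}
The first claim follows from $1-v\ge e^{-2v}$ on $[0,1/2]$. For the second, use \eqref{eq:bonf} with $X$ the number of $p$ for which $n$ lies in a forbidden class. The mean of $\binom Xb$ is at most $\lambda^b/b!\le e^{-b}$, and $\av{\mathcal E}\ge e^{-b/5}$.
\end{proof}

\subsection{Imposing Many Conditions at Once}
Put
\[
r:=\lceil u/L^2\rceil,\qquad\mu_p:=\frac1{p-\iota-2K},\qquad t:=\sum_{y<p\le z}\mu_p .
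\]
By Mertens' theorem $t=\log\log z-\log\log y+o(1)$, so
\begin{equation}\label{eq:t}
L-\log u-O(\log L)\le t\le L-\log u .
\end{equation}

\begin{lem}\label{lem:middle}
Assume \eqref{eq:urange}. Let $\mathcal P$ be a set of primes in $(y,z]$, and put $t'=\sum_{p\in\mathcal P}\mu_p$. Let $\KK_0$ be a set of nonzero integers in $[-K,K]$, and let $g_k\ge0$ be integers. Let $\mathcal E$ be the set of $n$ such that, for each $k\in\KK_0$, at most $g_k$ primes of $\mathcal P$ divide $n+k$. Then, for large $x$,
\begin{equation}\label{eq:Pi}
\Pi\le\av{\mathcal E}\le2\Pi,\qquad\text{where }\Pi:=\prod_{k\in\KK_0}\PP(Z_{t'}\le g_k).
\end{equation}
If also $\sum_{k\in\KK_0}\PP(Z_{t'}>g_k)\le u/L^3$, then $\mathcal E$ has an approximation of level $x^{31/L}$ and error $3e^{-r}$.
\end{lem}

\begin{proof}
For $p\in\mathcal P$ and $0<|k|\le K$ put $\xi_{p,k}=1_{p\mid n+k}$, and regard these as random variables under $\av\cdot$. Different primes are independent. For each $p$, the $2K$ events $\xi_{p,k}=1$ are disjoint, and each has probability $1/(p-\iota)$.

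Let $Y_{p,k}$ be independent Poisson variables of mean $\mu_p$, and put $Y_p=\sum_kY_{p,k}$. The sums $\sum_pY_{p,k}$ are independent copies of $Z_{t'}$. We compare $\xi$ with $Y$ in two ways.

First, $\mu_p/(1+2K\mu_p)=1/(p-\iota)$. So $\xi$ has the law of $Y$ conditioned on $Y_p\le1$ for all $p$. That event has probability $1-O(K^2/y)\ge1/2$, which gives the upper bound in \eqref{eq:Pi}.

Second, $\PP(Y_p\ge1)\ge1-(1+2K\mu_p)^{-1}=2K/(p-\iota)$. When $Y_p\ge1$, choose uniformly an index $k$ with $Y_{p,k}\ge1$, and keep it with a suitable fixed probability. By symmetry this produces a coupling in which $\xi_{p,k}\le Y_{p,k}$ for all $p$ and $k$. The lower bound in \eqref{eq:Pi} follows.

We now construct the approximation. For $S\subseteq\KK_0$, let $I_S$ be the indicator that $\sum_p\xi_{p,k}>g_k$ for every $k\in S$. By \eqref{eq:bonf} and the coupling,
\begin{equation}\label{eq:outer}
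\Bigl|1_{\mathcal E}-\sum_{|S|<r}(-1)^{|S|}I_S\Bigr|\le\sum_{|S|=r}I_S,\qquad
\sum_{|S|=r}\av{I_S}\le\frac{(u/L^3)^r}{r!}\le e^{-r}.
\end{equation}
Fix $S$ with $|S|\le r$, and view $I_S$ as a function on $\{0,1\}^{\mathcal P\times S}$. By M\"obius inversion it is a multilinear polynomial in the $\xi_{p,k}$, in which each monomial of degree $i$ has coefficient of modulus at most $2^i$. Let $A_S$ consist of its terms of degree less than $D:=\lceil30rL\rceil$, and put $X_S=\sum_{p}\sum_{k\in S}\xi_{p,k}$.

If $X_S<D$ then $I_S=A_S$. If $X_S\ge D$, then $\binom{X_S}i\le\binom{X_S}D\binom Di$ for $i\le D$, so
\[
|I_S-A_S|\le1+\sum_{i<D}2^i\binom{X_S}i\le3^D\binom{X_S}D .
\]
Thus $|I_S-A_S|\le R_S:=3^D\binom{X_S}D$ in all cases. Both $A_S$ and $R_S$ have level $z^D\le x^{31/L}$. By the coupling and $t'\le L$,
\[
\av{R_S}\le(3rL)^D/D!\le e^{-D}.
\]
There are at most $(2K+1)^r\le e^{7rL}$ sets $S$ with $|S|\le r$, so $\sum_{|S|\le r}\av{R_S}\le e^{-r}$. Put
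\[
A=\sum_{|S|<r}(-1)^{|S|}A_S,\qquad R=\sum_{|S|=r}A_S+\sum_{|S|\le r}R_S .
\]
By \eqref{eq:outer} we have $|1_{\mathcal E}-A|\le R$, and
\[
\av R\le\sum_{|S|=r}\av{I_S}+2\sum_{|S|\le r}\av{R_S}\le3e^{-r}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}
Take $t$ as in \eqref{eq:t}, and apply Lemma \ref{lem:middle} to all the primes in $(y,z]$. The event in the proposition implies $\n\in\mathcal E$. Since $1_{\mathcal E}\le A+R\le1_{\mathcal E}+2R$, regularity gives
\[
\PP(\n\in\mathcal E)\le2\av{A+R}\le4\Pi+12e^{-r},
\]
as required.\qed

\subsection{Proof of Proposition \ref{prop:sieve}(A)}
Let $\kappa(p)$ be the number of residue classes modulo an odd prime $p$ that occur in conditions (ii) and (iii). For $p\le y$ they come from shifts with $4k^2<p$, and for $p>y$ there are at most $2K$ of them. In both cases
\begin{equation}\label{eq:kappa}
\kappa(p)\le\min\bigl(\sqrt p,\,(p-1)/2\bigr).
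\end{equation}
We divide the odd primes into blocks. Then $\mathcal S$ is the intersection of the residue class (i) with one set $\mathcal E_i$ for each block. We find an approximation $(A_i,R_i)$ to each $\mathcal E_i$, with error $\Delta_i\av{\mathcal E_i}$, say.

\emph{The primes $2<p\le y$.} Here $\lambda\ll N_0\log L=o(r)$. Lemma \ref{lem:brun} with $b=r$ gives level $y^r\le z^r=x^{o(1)}$ and $\Delta_i=o(1)$.

\emph{The primes $y<p\le z$.} On this block (iii) implies (ii), because near shifts have $g(k)=0$. We use Lemma \ref{lem:middle} with $\KK_0=\KK\cap[-K,K]$ and $g_k=g(k)$. Put $\varpi_k=\PP(Z_t>g(k))$. By \eqref{eq:chernoff}, \eqref{eq:adm} and \eqref{eq:t}, we have $\sum_k\varpi_k\le\Sigma\le u/L^4$. The quantity $-\log(1-\varpi_k)$ is at most $2\varpi_k$ when $\varpi_k\le1/2$, and is always at most $t\le L$. Hence
\begin{equation}\label{eq:logPi}
-\log\Pi\le2L\sum_k\varpi_k\le2u/L^3 .
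\end{equation}
We obtain level $x^{o(1)}$ and $\Delta_i\le3e^{-r}/\Pi=o(1)$.

\emph{The primes $p>z$.} The $j$th of these blocks consists of the primes $p>z$ with $x^{2^{-j-1}}<p\le x^{2^{-j}}$. It involves only shifts with $u_k<2^{j+1}$. By \eqref{eq:uk} we may therefore assume $j\ge j_0$, where $j_0\to\infty$ as $B\to\infty$. On each block $\sum1/(p-1)\le\log2+o(1)$, so \eqref{eq:kraft2} gives $\lambda\ll2^j/j^6$. Apply Lemma \ref{lem:brun} with $b=b_j:=\lceil2^j/j^2\rceil$. For large $B$ this is allowed, and
\[
\sum_{j\ge j_0}b_j2^{-j}\le\frac\eta4,\qquad\sum_{j\ge j_0}e^{-4b_j/5}\le\frac1{200}.
\]
The values of $\lambda$ for these blocks add up to at most $N_0\sum_{z<p\le x}1/(p-1)\ll N_0\log u$.

In total $\sum_i\Delta_i\le1/100$, and the product of $2^a$ with all the levels is at most $x^{\eta/2}$. Let $U_i=A_i+R_i$, so that $1_{\mathcal E_i}\le U_i\le1_{\mathcal E_i}+2R_i$. Define
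\[
U=1_{3n\equiv1\ (2^a)}\prod_iU_i,\qquad
U'=1_{3n\equiv1\ (2^a)}\sum_i2R_i\prod_{i'\ne i}U_{i'} .
\]
These functions are nonnegative and have level $x^{\eta/2}$. Replacing the factors $U_i$ by $1_{\mathcal E_i}$ one at a time shows that $U-U'\le1_{\mathcal S}\le U$. Put $V=\av{\mathcal S}$. The blocks have coprime periods, so
\begin{equation}\label{eq:U}
V\le\av U\le e^{1/50}V,\qquad\av{U'}\le\tfrac1{50}e^{1/50}V .
\end{equation}
By regularity,
\begin{equation}\label{eq:PS}
\PP(\n\in\mathcal S)\ge\tfrac12\av U-2\av{U'}\ge V/3 .
\end{equation}
Take $M=\log(6/V)$. Multiplying the lower bounds for the $\av{\mathcal E_i}$ and using $a\ll L$, we get
\[
M\le-\log\Pi+O(L+N_0\log u).
\]
Since $t\le L$, this gives \eqref{eq:M}. By \eqref{eq:logPi} and $N_0\le u/L^4$ it also gives $M\ll u/L^3$, so $M\le u$.\qed

\subsection{Proof of Proposition \ref{prop:sieve}(B)}
Write $d=2^\ell d'$ with $d'$ odd. Delete the primes dividing $d'$ from the blocks, and let $\mathcal S_d\supseteq\mathcal S$ be the set defined by (i)--(iii) with these primes ignored. Deleting primes can only decrease $t'$ and the numbers $\lambda$. So the construction above applies with the same $r$ and $b_j$. It gives a majorant $U_d\ge1_{\mathcal S_d}$ of level $x^{\eta/2}$, with $\av{U_d}\le2\av{\mathcal S_d}$ as in \eqref{eq:U}. This majorant is the product of the indicator of (i) and a function whose period is coprime to $2d'$.

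An element of $\mathcal S_d$ lies in $\mathcal S$ if it avoids the $\kappa(p)$ relevant classes for every $p\mid d'$. Hence
\[
V\ge\av{\mathcal S_d}\prod_{p\mid d'}\Bigl(1-\frac{\kappa(p)}{p-1}\Bigr).
\]
Within the class (i), the condition $2^\ell\mid m_k$ has relative density at most $2^{-\ell}$. Indeed, $m_k$ is odd if $v_k<a$, and is equidistributed modulo $2^\ell$ otherwise. The condition $d'\mid m_k$ has mean at most $1/\varphi(d')$. Together with (i), the two conditions define at most one residue class modulo $2^ad$. So $U_d1_{d\mid m_k}$ has level $x^\eta$, and \eqref{eq:kappa} gives
\[
\av{U_d1_{d\mid m_k}}\le\frac{2\av{\mathcal S_d}}{2^\ell\varphi(d')}\le\frac{2V}d\prod_{p\mid d'}\frac p{p-1-\kappa(p)}\le\frac{2Vh(d)}d .
\]
By regularity, $\PP(\n\in\mathcal S\text{ and }d\mid m_k)\le4Vh(d)/d$. Dividing by \eqref{eq:PS} proves (B).\qed

\medskip
This completes the proofs of all the theorems.

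\section{The Conjectured Exponent}\label{sec:conj}
This section is heuristic. Model the numbers $\Omega(n+k)$, for $n\le x$, by independent copies of $Z_L$. The expected number of $k$ with $\Omega(n+k)>C\log k$ is then
\[
\sum_{k\ge1}\PP(Z_L>C\log k)=\EE\,e^{Z_L/C}+O(1)=(\log x)^{e^{1/C}-1}+O(1).
\]
As in \eqref{eq:logPi}, the probability that no $k$ violates the bound is $\exp(-(\log x)^{e^{1/C}-1+o(1)})$. This is much larger than $1/x$ when $C>1/\log2$, which leads us to the following.

\begin{conj}
If $C>1/\log2$ and $k_0$ is large in terms of $C$, then
\[
|\mathcal N(C,k_0)\cap[1,x]|=x\exp\bigl(-(\log x)^{e^{1/C}-1+o(1)}\bigr).
\]
\end{conj}

For $C>e$ we have $\theta_-<e^{1/C}-1<\theta_+$, in agreement with Theorem \ref{thm:count}. The conjectured exponent and the gap exponent $\sigma$ both reach $1$ at Erd\H os's constant $1/\log2$. The difference between $\theta_-$ and $\theta_+$ comes entirely from the prime factors above $z$: our upper bound ignores them, and our lower bound allows $e\log u$ of them. Closing it appears to require joint information on the large prime factors of a power of $\log x$ consecutive integers.

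\end{document}
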